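# A causality ceiling on $f_0(980)$–$a_0(980)$ mixing

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the kaon mass difference can generate only a limited amount of $f_0(980)$–$a_0(980)$ mixing, whatever the nature of the $a_0(980)$. Unitarity and causality imply a sum rule in which the $\eta\pi^0$ yield from an isoscalar source is paid for by a deficit of $K\bar K$ pairs. This yield, divided by the isoscalar $K\bar K$ intensity and integrated over $s$, cannot exceed $1.93\,(m_{K^0}^2-m_{K^+}^2)^{3/2}$, and the coefficient cannot be lowered below $1.68$. With the $f_0(980)$ couplings measured by WA102, the mixing intensity in central production is at most 1.2%, rather than $8\pm3$%. With the $a_0(980)$ parameters of CLEO, the reverse transition in $\chi_{c1}\to\pi^+\pi^-\pi^0$ is at most 0.18%, below the BESIII central value.

---

How strongly can the $f_0(980)$ and $a_0(980)$ mix? Their mixing has long been regarded as a probe of their structure. Yet predictions for it require the amplitudes of both states, and the fitted couplings differ widely between analyses [1]. A limit that needs only the state being produced would tell us when an isospin-violating signal can be ascribed to mixing at all.

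Achasov, Devyanin and Shestakov [2] found that the gap between the $K^+K^-$ and $K^0\bar K^0$ thresholds greatly enhances the mixing. The effect has since been calculated with resonance propagators [3,4] and with unitarised chiral amplitudes [5]. Ref. [4] estimates a branching fraction of 0.3% for $f_0\to\eta\pi^0$, and notes that mixing would give a narrow peak in central production. Sekihara and Kumano [6] combined thirty pairs of published parameter sets and found intensities from 0.18% to 2.1%. Most recently, Dong et al. [7] showed that large isospin breaking at a near-threshold pole requires a strong interaction in the partner isospin channel.

These studies all parametrise the partner channel. In this paper we allow it to be any causal amplitude and ask for the largest mixing that can result. The approach is borrowed from the bandwidth limits for passive networks [8] and their formulation through Herglotz functions [9]. We know of no earlier limit of this kind on isospin violation.

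Three experimental values of the mixing intensity $\xi$, the ratio of the isospin-forbidden to the allowed yield, will concern us:

$$
\begin{aligned}
pp\to pp\,f_0:&\quad 8\pm3\,\%,\\
J/\psi\to\phi f_0:&\quad 0.85\pm0.04\pm0.25\,\%,\\
\chi_{c1}\to\pi^0a_0:&\quad 0.40\pm0.17\,\%\quad(\pi^+\pi^-\text{ only}).
\end{aligned}\tag{1}
$$

The first was deduced by Close and Kirk [10], who attributed $80\pm25$% of the WA102 $a_0^0$ signal [11] to mixing. They pointed out that it is strictly an upper limit until the energy dependence is known. The other two come from BESIII [12,13], using fits that assume Flatté forms for both states. We have combined the errors on the third.

First we set out our assumptions and state the bound. Next we derive it from a sum rule, and then examine how close it is to optimal. Finally we compare it with (1).

Let $s$ be the squared mass of the meson pair, and let $m_+$ and $m_0$ be the kaon masses. Define

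$$k_c=\sqrt{s/4-m_+^2},\qquad k_n=\sqrt{s/4-m_0^2},\qquad \kappa=\sqrt{m_0^2-m_+^2}=62.4\ \text{MeV}.$$

The charged and neutral pairs propagate with loop functions $L_c$ and $L_n$. Unless stated otherwise we use the standard threshold forms $L_{c,n}=ik_{c,n}$. We write

$$L=\tfrac12(L_c+L_n),\qquad d=\tfrac12(L_c-L_n),$$

and on the real axis $\rho_{c,n}=\mathrm{Im}\,L_{c,n}$ and $\rho=\mathrm{Im}\,L$.

Our first assumption is the usual definition of threshold mixing: the source and the short-range forces conserve isospin. After all non-kaonic channels are eliminated, the S-wave $K\bar K$ amplitudes $\psi_I$ from an isoscalar source $S(s)$ obey

$$(\gamma_0-L)\psi_0-d\,\psi_1=S,\qquad(\gamma_1-L)\psi_1-d\,\psi_0=0 .\tag{2}$$

The complex function $\gamma_I(s)$ contains all the short-range dynamics of isospin $I$. The yields per unit $s$ of $K^+K^-$, of $K^0\bar K^0$ and of the non-kaonic isovector channels (chiefly $\eta\pi^0$) are

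$$N_c=\tfrac12\rho_c|\psi_0+\psi_1|^2,\qquad N_n=\tfrac12\rho_n|\psi_0-\psi_1|^2,\qquad N_1=-\mathrm{Im}\,\gamma_1\,|\psi_1|^2 .\tag{3}$$

Our second assumption is causality: $-\gamma_1$ is a Herglotz function, meaning that it is analytic with non-negative imaginary part for $\mathrm{Im}\,s>0$. This is Wigner's condition [14].

For forces of finite range $R$, $\gamma_1$ is the logarithmic derivative at $R$ of the kaon wave function, with outgoing waves in the other channels. Matching to $e^{ikr}$, as in ref. [15], gives (2), and Green's identity gives $\mathrm{Im}\,\gamma_1\le0$. The condition also holds for a K-matrix made of a constant and any number of positive-residue poles, with dispersive loops for the light channels. The $a_0$ may therefore be a compact state, a molecule, a virtual state or several overlapping resonances.

From (2), with $F=1/(\gamma_1-L)$, we have $\psi_1=dF\psi_0$. The quantities

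$$n(s)=\frac{N_1}{|\psi_0|^2}=-\mathrm{Im}\,\gamma_1\,|dF|^2,\qquad \mathcal I=\int ds\;n(s)\tag{4}$$

thus depend neither on the source nor on the $f_0$. Our result, to all orders in the mixing and for every causal $\gamma_1$, is

$$\mathcal I\le\int ds\,\frac{(\rho_c-\rho_n)^2}{2(\rho_c+\rho_n)} .\tag{5}$$

This holds for a general class of loop functions specified below. For $L_{c,n}=ik_{c,n}$ the right side is $\frac{32}{15}\kappa^3$, and we shall sharpen it to

$$\frac{4\pi}{5^{5/4}}\,\kappa^3\;\le\;\sup_{\gamma_1}\mathcal I\;\le\;\Big(\frac{2621}{504}-\frac{25\pi}{24}\Big)\kappa^3 .\tag{6}$$

The two coefficients are $1.681$ and $1.928$.

Unitarity alone could give no such result. Choosing $\gamma_1=L-i\epsilon$ on an interval below threshold would make $n=|d|^2/\epsilon$ arbitrarily large throughout that interval. It is causality that limits the area under the peak.

To prove (5) we use the standard representation of a Herglotz function $H$ [16]:

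$$\mathrm{Im}\,H(i\eta)=b\eta+\frac{\eta}{\pi}\int\frac{d\mu(s)}{s^2+\eta^2}.\tag{7}$$

Here $b\ge0$, and $\mu$ is a positive measure whose absolutely continuous part is $\mathrm{Im}\,H(s+i0)\,ds$. We require the loop functions to be Herglotz, with $b=0$ and no singular part, and to satisfy

$$\eta\,|d(i\eta)|^2/\mathrm{Im}\,L(i\eta)\to0\quad\text{as }\eta\to\infty .\tag{8}$$

For $L_{c,n}=ik_{c,n}$ this quantity is $O(\eta^{-1/2})$.

Put $r=dF$ and $\Sigma=L+d^2F$, so that $\psi_0=S/(\gamma_0-\Sigma)$. Adding the vanishing quantity $r^*[d+(L-\gamma_1)r]$ to $\Sigma=L+dr$ gives

$$\Sigma=-\gamma_1|r|^2+\tfrac12L_c|1+r|^2+\tfrac12L_n|1-r|^2 .\tag{9}$$

Hence $\Sigma$ is Herglotz, and on the real axis $\mathrm{Im}\,\Sigma=(N_1+N_c+N_n)/|\psi_0|^2$.

Apply (7) to $\Sigma$ and to $L$ and subtract. Dropping the non-negative singular and linear terms of $\Sigma$ leaves

$$\int ds\,\frac{\eta^2}{s^2+\eta^2}\,\big[\mathrm{Im}\,\Sigma(s)-\rho(s)\big]\le\pi\eta\,\mathrm{Im}\,(d^2F)(i\eta).\tag{10}$$

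Since $|F|\le1/\mathrm{Im}\,L$, the right side tends to zero by (8). Next, $|1+r|+|1-r|\ge2$, so the Schwarz inequality applied to (9) gives

$$\mathrm{Im}\,\Sigma-\rho\;\ge\; n+\frac{2\rho_c\rho_n}{\rho_c+\rho_n}-\rho\;=\;n-\frac{(\rho_c-\rho_n)^2}{2(\rho_c+\rho_n)} .\tag{11}$$

Inserting this in (10) and letting $\eta\to\infty$ proves (5), by monotone convergence.

The linear term of $\Sigma$ in fact vanishes, by (8). If $\Sigma$ also has no singular part, such as a stable isovector state would give, then (10) is an equality. When the right side of (5) is finite, we obtain the sum rule

$$\int ds\left[\frac{N_1+N_c+N_n}{|\psi_0|^2}-\frac{\rho_c+\rho_n}{2}\right]=0 .\tag{12}$$

Every $\eta\pi^0$ event is thus balanced by a kaon pair missing from the phase-space expectation $\rho|\psi_0|^2$. The bound arises because only a limited number of kaon pairs can be missing.

To evaluate (5) we set $\kappa=1$ and use the uniformising variable $z=k_c+k_n$ [17]. Then

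$$L=\frac{iz}{2},\qquad d=\frac{i}{2z},\qquad s=\bar s+z^2+z^{-2},\qquad \bar s=2m_+^2+2m_0^2 .$$

The real $s$ axis consists of three pieces:

- below both thresholds, $z=iu$ with $u>1$ and $|ds|=2(u-u^{-3})\,du$;
- between them, $z=e^{i\theta}$ with $0<\theta<\pi/2$ and $|ds|=8\sin\theta\cos\theta\,d\theta$;
- above both, $z>1$ and $ds=2(z-z^{-3})\,dz$.

The first piece contributes nothing. The second gives $4\int\cos^2\theta\sin\theta\,d\theta=4/3$, and the third gives $\int_1^\infty(z^{-2}-z^{-6})\,dz=4/5$. The sum is $32/15$.

Fully relativistic loops have $\rho_{c,n}=2m_+k_{c,n}/\sqrt s$ above their thresholds, and satisfy (8) when subtracted so that $d(\infty)=0$. The extra factor is at most one, so $\mathcal I\le\frac{32}{15}\kappa^3$ holds for them too.

We turn now to (6), beginning with the upper bound. On the real axis,

$$n=|d|^2\big(\mathrm{Im}\,F-\rho|F|^2\big)\ge0 .\tag{13}$$

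It suffices to treat $\gamma_1(s+i\epsilon)-i\epsilon$ in place of $\gamma_1(s)$, since Fatou's lemma carries any upper bound over to $\epsilon\to0$. Then $F$ is continuous up to the real axis and $|F|\le1/(\epsilon+\mathrm{Im}\,L)$.

Let $h(s)$ be analytic in the upper half plane, continuous up to the real axis and $O(1/s)$. The integral of $hF$ over a large semicircle vanishes by dominated convergence, so

$$\lim_{\Lambda\to\infty}\int_{-\Lambda}^{\Lambda}ds\;\mathrm{Im}\,(hF)=0 .\tag{14}$$

We may therefore replace $n$ in $\mathcal I$ by $\mathrm{Im}[(|d|^2-h)F]-|d|^2\rho|F|^2$.

Suppose that below both thresholds $h$ is real and $h\ge|d|^2$. The new integrand is then non-positive there. Elsewhere we maximise it over $F$, and find

$$\mathcal I\le\int_{4m_+^2}^\infty ds\,\frac{\big|\,|d|^2-h\,\big|^2}{4|d|^2\rho}.\tag{15}$$

Since $d$ is real below both thresholds, an admissible choice is

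$$h=d^2w,\qquad w=1+3\big(d-\tfrac13\big)^2=\frac43-\frac iz-\frac3{4z^2}.$$

The integrand of (15) becomes $|1/z^*+w/z|^2/(8\,\mathrm{Re}\,z)$. Between the thresholds it gives

$$\int_0^{\pi/2}\!d\theta\,\sin\theta\Big[\frac{625}{144}-\frac{25}{6}\sin\theta+\frac23\cos2\theta-2\sin3\theta-\frac32\cos4\theta\Big]=\frac{3037}{720}-\frac{25\pi}{24},$$

and above them

$$\frac14\int_1^\infty dz\,(z^{-2}-z^{-6})\Big[\frac{49}{9}-\frac{5}{2z^2}+\frac{9}{16z^4}\Big]=\frac{4951}{5040}.$$

Their sum is the upper bound in (6).

For the lower bound take the constant $\gamma_1=-u_b/2-i\epsilon$ with $u_b>1$. Below both thresholds $F=2/(u-u_b-2i\epsilon)$, so as $\epsilon\to0$,

$$n\to\frac{\pi}{2u^2}\,\delta(u-u_b),\qquad \int_{s<4m_+^2}ds\;n\to\pi\,(u_b^{-1}-u_b^{-5}).\tag{16}$$

This is largest at $u_b^4=5$, where it equals $4\pi/5^{5/4}$. That completes the proof of (6). The example is a narrow isovector $K\bar K$ bound state, 1.4 MeV below the $K^+K^-$ threshold.

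For the part of the spectrum below that threshold, this example is exactly optimal. To see this, keep $u_b^4=5$, let $s_b$ be the position of the bound state, and take

$$h=\frac{64}{25}\,\frac{D^2}{(s-s_b)^2},\qquad D=-\frac{u_b}{2}-L .$$

Below threshold, with $v=1/u$, this is $h=(8/5)^2d^2/g(v)^2$, where $g(v)=(1+u_bv)(1-v^2/u_b^2)$. On $[0,1]$ the function $g$ is positive and concave, with maximum $8/5$ at $v=1/u_b$. Hence $h\ge d^2$.

Above threshold, (13) confines $F$ to the disc $|2\rho F-i|\le1$. On this disc

$$-\mathrm{Im}\,(D^2F)\le\frac{|D|^2-\mathrm{Re}\,D^2}{2\rho}=\frac{(\mathrm{Im}\,D)^2}{\rho}=\rho .$$

Using (14) and the dispersion relation for $L'=dL/ds$, we find

$$\int_{s<4m_+^2}ds\;n\;\le\;\frac{64}{25}\int\frac{\rho\,ds}{(s-s_b)^2}=\frac{64\pi}{25}L'(s_b)=\frac{4\pi}{5^{5/4}},\tag{17}$$

since $L'(s_b)=5/(16u_b)$. For the whole spectrum we have not determined the optimal constant, but (6) fixes it to within 15%.

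We now restore $\kappa$ and convert the bound into a limit on rates. By (4) and (6),

$$\int ds\,N_1\le1.93\,\kappa^3\,\max_s|\psi_0|^2 .\tag{18}$$

No assumption about the source has been made beyond its isospin. In central production (18) holds in every bin of azimuthal angle, momentum transfer and $x_F$. It also holds with $|\psi_0|^2$ summed over bins, because $n$ is common to all of them.

A closed formula follows for a constant source and an $f_0$ of the Flatté form [18],

$$\gamma_0=(M^2-s-iA)/G .$$

Here $A=M\Gamma_{\pi\pi}$ and $G$ are positive constants, with $M\Gamma_{K\bar K}=G\bar k$ and $\bar k=(k_c+k_n)/2$. The $\pi\pi$ yield is $(A/G)|\psi_0|^2$.

The function $f=\psi_0/S=1/(\gamma_0-\Sigma)$ is Herglotz. It satisfies $|f|\le G/A$, because $\mathrm{Im}\,\Sigma\ge0$, and it behaves as $-G/s$ along the imaginary axis. By (7), the yield summed over all channels is $|S|^2\int\mathrm{Im}f\,ds=\pi G|S|^2$ for any $\gamma_1$. The isospin-violating branching fraction therefore obeys

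$$B\le B_{\max}=\frac{1.93\,\kappa^3}{\pi}\,\frac{G}{A^2}\simeq1.5\times10^{-4}\ \text{GeV}^3\;\frac{G}{A^2}.\tag{19}$$

This includes the effect of the mixing on the $f_0$ line shape itself.

To normalise to $\pi\pi$ alone we need a lower bound on that yield. Since $|f|^2\le(G/A)\,\mathrm{Im}f$ throughout the upper half plane, $f$ lies in the Hardy space $H^2$. Cauchy's formula and the Schwarz inequality then give

$$\int ds\,|f|^2\ge4\pi\,\mathrm{Im}\,s_*\,|f(s_*)|^2$$

at any point $s_*$ of that half plane. At $s_*=M^2+iA$ this says that the $\pi\pi$ fraction is at least $|1-iG\Sigma(s_*)/2A|^{-2}$. Using $|\Sigma-i\bar k|\le|d|^2/\mathrm{Re}\,\bar k$, we obtain

$$\xi\le\xi_{\max}=\Phi\,B_{\max},\qquad \Phi=\left(\Big|1+\frac{G\bar k}{2A}\Big|+\frac{G|d|^2}{2A\,\mathrm{Re}\,\bar k}\right)^2_{s=s_*}.\tag{20}$$

Equations (2) are symmetric between the two isospins. Hence (19) and (20) also limit $a_0\to\pi\pi$ for any causal $f_0$, with $A=M\Gamma_{\eta\pi}$. Table 1 evaluates these formulae for published parameters.

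Consider first central production. WA102 determined the $f_0$ couplings in this same reaction [19], finding $g_\pi=0.19\pm0.03\pm0.04$ and $g_K=0.40\pm0.04\pm0.04$. These give

$$B\le0.75\,\%,\qquad \xi\le1.2\,\%\tag{21}$$

for every causal $a_0$. Moving both couplings by their full errors in the unfavourable direction, to $0.14$ and $0.46$, gives $B\le1.6$% and $\xi\le2.9$%. The limit (21) is about seven times lower than that of ref. [10], and it needs no information on the energy dependence or on Reggeon exchange.

The measured cross sections are $5711\pm450$ nb for the $f_0$ and $638\pm60$ nb for the $a_0^0$ [20]. Even if the whole of the former is counted as $\pi\pi$, (21) allows at most 70 nb of $\eta\pi^0$ from mixing. Allowing about 15% for $K\bar K$ decays of the $a_0$, this is at most 13% of the observed signal, against the $80\pm25$% of ref. [10].

Interference with a direct amplitude cannot remove the need for a large direct term. The triangle inequality $\sqrt{\sigma}\le\sqrt{\sigma_{\rm mix}}+\sqrt{\sigma_{\rm direct}}$ requires $\sigma_{\rm direct}\ge0.4\,\sigma$. The interference term may still be sizeable, and could contribute to the azimuthal dependence that Close and Kirk observed.

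The $J/\psi$ result in (1) respects the ceiling of 2.5% obtained from the BES parameters. In that decay the measurement is the more restrictive.

For the $\chi_{c1}$ the position is reversed. The CLEO parameters come from $\chi_{c1}\to\eta\pi^+\pi^-$ [21], the isospin-allowed counterpart of this decay. With the factor $2/3$ for charged pions they give

$$\xi(a_0^0\to\pi^+\pi^-)\le0.18\,\%\tag{22}$$

for every causal $f_0$. The limit becomes 0.31% if the $K\bar K$ coupling is raised by its error, and 0.43% with the Crystal Barrel parameters. The BESIII value lies 1.3 standard deviations above (22). There is no conflict yet, but with the CLEO parameters most of the measured range is unavailable to threshold mixing.

These conclusions have three limitations. First, the inequalities (5), (6) and (18) need only our two assumptions, but the percentages also use a constant source and a Flatté form for the produced state. They are normalised to its whole line shape, and for a restricted mass window one should use (18) with the measured shape. They also weaken if the produced state is narrow. This is seen for the KLOE $f_0$ set, whose $\pi\pi$ width is a third of the WA102 value.

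Second, short-range isospin violation, such as $\pi^0$–$\eta$ mixing, supplies separate amplitudes that we do not bound. The same is true of triangle singularities in the source.

Third, we have omitted the $K^+K^-$ Coulomb force. To first order it adds $\pi\alpha m_+/2$ to $\rho_c$. Inserted in (5) for momenta up to 0.4 GeV, this raises the right side by about $0.6\,\kappa^3$, or 30%. That figure is an estimate and not part of the proof, but it is far from the factor needed to reach 8%.

Several tests suggest themselves. At the LHC, where Reggeon exchanges should be negligible, the central $a_0^0$ signal from mixing must fall below (21). A larger rate would point to another source of isospin violation. A more precise $\chi_{c1}$ measurement would test (22) directly.

Combined $\pi\pi$, $K^+K^-$, $K_SK_S$ and $\eta\pi^0$ spectra could confront the sum rule (12), which contains no $a_0$ parameter. Finally, (5) involves only the two phase-space densities, so it should also be useful for heavy-flavour states near split S-wave thresholds.

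**References**

[1] V. Baru, J. Haidenbauer, C. Hanhart, A. Kudryavtsev and U.-G. Meißner, Eur. Phys. J. A23 (2005) 523.

[2] N.N. Achasov, S.A. Devyanin and G.N. Shestakov, Phys. Lett. B88 (1979) 367.

[3] J.J. Wu, Q. Zhao and B.S. Zou, Phys. Rev. D75 (2007) 114012; J.J. Wu and B.S. Zou, Phys. Rev. D78 (2008) 074017.

[4] N.N. Achasov and G.N. Shestakov, arXiv:1905.11729.

[5] C. Hanhart, B. Kubis and J.R. Peláez, Phys. Rev. D76 (2007) 074028.

[6] T. Sekihara and S. Kumano, arXiv:1409.2213.

[7] X.-K. Dong, F.-K. Guo, C. Hanhart, T. Ji and U.-G. Meißner, arXiv:2608.16266.

[8] R.M. Fano, J. Franklin Inst. 249 (1950) 57.

[9] A. Bernland, A. Luger and M. Gustafsson, J. Phys. A44 (2011) 145205; O.D. Miller and F. Monticone, arXiv:2605.24738.

[10] F.E. Close and A. Kirk, Phys. Lett. B489 (2000) 24.

[11] D. Barberis et al. (WA102), hep-ex/0007019.

[12] M. Ablikim et al. (BESIII), Phys. Rev. D110 (2024) 112014. We quote the value in the first version of arXiv:2311.07043.

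[13] M. Ablikim et al. (BESIII), Phys. Rev. Lett. 121 (2018) 022001.

[14] E.P. Wigner, Phys. Rev. 98 (1955) 145; A.M. Lane and R.G. Thomas, Rev. Mod. Phys. 30 (1958) 257.

[15] S. Dubynskiy, A. Le Yaouanc, L. Oliver, J.-C. Raynal and M.B. Voloshin, arXiv:0704.0293.

[16] W.F. Donoghue, *Monotone Matrix Functions and Analytic Continuation* (Springer, 1974).

[17] M. Kato, Ann. Phys. 31 (1965) 130.

[18] S.M. Flatté, Phys. Lett. B63 (1976) 224.

[19] D. Barberis et al. (WA102), hep-ex/9907055.

[20] A. Kirk, hep-ph/0008053.

[21] G.S. Adams et al. (CLEO), Phys. Rev. D84 (2011) 112009.

**Table 1.** The limits (19) and (20), rounded upwards, for the central values of published parameters. For WA102 [19], $A=Mg_\pi p_\pi$ and $G=Mg_K$, with $M$ set to the real part of the quoted pole. The other sets are from Table I of ref. [6], converted at threshold by $A=\bar g^2p/(8\pi\sqrt{\bar s})$ and $G=\bar g_{K\bar K}^2/(8\pi\sqrt{\bar s})$. Here $\bar g$ is the $\pi\pi$ or $\eta\pi$ coupling, and $p=0.476$ or $0.326$ GeV respectively. All $\pi\pi$ charge states are counted.

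| Produced state | Set | $M$ (GeV) | $A$ (GeV$^2$) | $G$ (GeV) | $B_{\max}$ (%) | $\Phi$ | $\xi_{\max}$ (%) |
|---|---|---|---|---|---|---|---|
| $f_0$ | WA102 | 0.987 | 0.0893 | 0.395 | 0.75 | 1.56 | 1.2 |
| $f_0$ | CDF | 0.990 | 0.134 | 0.649 | 0.55 | 1.82 | 1.0 |
| $f_0$ | FOCUS | 0.957 | 0.0883 | 0.461 | 0.89 | 1.58 | 1.5 |
| $f_0$ | Belle | 0.950 | 0.0993 | 0.665 | 1.1 | 1.88 | 1.9 |
| $f_0$ | BES | 0.965 | 0.153 | 1.35 | 0.87 | 2.82 | 2.5 |
| $f_0$ | SND | 0.970 | 0.194 | 2.49 | 1.0 | 4.84 | 4.8 |
| $f_0$ | KLOE | 0.977 | 0.0280 | 0.241 | 4.7 | 1.54 | 7.2 |
| $a_0$ | CLEO | 0.998 | 0.236 | 0.633 | 0.18 | 1.58 | 0.27 |
| $a_0$ | Crystal Barrel | 0.987 | 0.108 | 0.347 | 0.45 | 1.43 | 0.65 |
| $a_0$ | E852 | 1.001 | 0.0798 | 0.224 | 0.53 | 1.36 | 0.72 |
| $a_0$ | KLOE | 0.983 | 0.0792 | 0.324 | 0.78 | 1.45 | 1.2 |
| $a_0$ | SND | 0.995 | 0.127 | 1.41 | 1.4 | 3.43 | 4.6 |
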